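\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $2$-microlocal spectrum of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G17, 60G51, 60G52, 28A80}

\begin{abstract}
The 2-microlocal frontier of a function at a point records the H\"older exponents of all its fractional primitives. For every L\'evy process with positive Blumenthal--Getoor index, we determine the Hausdorff dimension of the set of times at which the frontier is a given curve. The result holds almost surely for all curves at once, and extends to semimartingales with comparable jumps. For stable processes we obtain an explicit formula and the exact list of the frontiers that occur. This list is infinite-dimensional and contains arcs of hyperbolas. As applications, we compute the oscillation spectra of stable processes, stable integrals and linear fractional stable motion, and we give a necessary and sufficient condition for a L\'evy process to have oscillating singularities.
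\end{abstract}

\maketitle

\section{Introduction}

Integrating a function $\tau$ times raises its pointwise H\"older exponent $\alpha_f(t)$ by at least $\tau$. When the gain is larger, $t$ is called an oscillating singularity. The whole function $\tau\mapsto\alpha_{I^\tau f}(t)$, where $I^\tau$ denotes fractional integration, is encoded in the 2-microlocal frontier of $f$ at $t$. Herbin and L\'evy V\'ehel \cite{HLV} set out to compute this frontier for random processes. For a Gaussian process they found its almost sure value at a fixed point. For processes driven by stable noise they obtained lower bounds. In the latter case the frontier varies randomly along the path, and the problem is to find which curves occur and on how large a set. Two examples show what is involved.

\medskip

Let $X$ be a real symmetric $\alpha$-stable process. By Jaffard's theorem \cite{J99}, the set where $\alpha_X(t)=h$ has dimension $\alpha h$ for $0\le h\le1/\alpha$. Balan\c{c}a \cite{Bal} showed that some of these times are oscillating singularities. We shall see that, if $0<\lambda<1/(2+4\alpha)$ and $\tau_*$ is large, there are times $t$ at which
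\[
\alpha_{I^\tau X}(t)=\tau+\frac1\alpha-\frac{\lambda}{\tau+\tau_*}\qquad\text{for all }\tau\ge0 .
\]
At such a time every primitive of $X$, of any order, has an oscillating singularity. There is no such time if $\lambda>1/(2+4\alpha)$. See Corollary \ref{corhyp}.

Next, fix $\beta\in(0,2)$ and $\xi>0$, and consider a pure jump process with L\'evy measure
\begin{equation}\label{pixi}
\pi_\xi=\sum_{j\ge0}2^{j\beta}\big(\delta_{2^{-j}}+\delta_{-\xi2^{-j}}\big).
\end{equation}
Its multifractal spectrum does not depend on $\xi$. Yet it has oscillating singularities if and only if $\xi$ is rational. See Example \ref{exxi}.

\medskip

Both phenomena come from clusters of jumps that nearly cancel. The H\"older exponent only sees the size of the jumps close to $t$. The frontier also sees how many moments of a cluster vanish, and how accurately.

Our main result, Theorem \ref{main}, gives the Hausdorff dimension of the set of times where the frontier belongs to any prescribed family of curves. It applies to all L\'evy processes in $\R^d$ with positive Blumenthal--Getoor index. The answer is a variational formula involving finite-dimensional integrals against the L\'evy measure. Theorem \ref{stable} solves this variational problem in the stable case: the dimension is read off from the tangent lines of the curve, and the curve occurs exactly when the value obtained is non-negative. Theorem \ref{osc} characterizes the L\'evy processes that have oscillating singularities, and gives the dimension of these singularities. Earlier work is discussed at the end of section \ref{setting}.

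\medskip

Section \ref{back} recalls the deterministic notions. Section \ref{general} contains the analysis of clusters, the upper and lower bounds, and the general theorem. Section \ref{appl} treats stable processes, related processes and oscillating singularities. The more technical proofs are given in section \ref{proofs}.

\section{Background: Frontiers and profiles}\label{back}

For $m\ge1$, let $\cB_m$ be the set of $C^m$ functions on $\R$ that vanish outside $(-1,1)$ and whose derivatives of orders $0,\dots,m$ are bounded by $1$. Let $\cB^0_m$ consist of those that are orthogonal to the polynomials of degree at most $m$. For a locally bounded $f:\R_+\to\R^d$, write
\[
\varphi_{y,u}(x)=\varphi\Big(\frac{x-y}{u}\Big),\qquad
\langle df,\varphi_{y,u}\rangle=-\int f(x)\,(\varphi_{y,u})'(x)\,dx .
\]
The last quantity is at most twice the oscillation of $f$ on $[y-u,y+u]$. We use Bony's spaces \cite{Bony} through their wavelet characterization \cite{J91,JM,Meyer}, in the form which is uniform over test functions.

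\begin{definition}
The function $f$ belongs to $C^{s,s'}_t$ if, for $m$ large enough in terms of $(s,s')$, there is a constant $C$ such that
\[
|\langle df,\varphi_{y,u}\rangle|\le C u^{s}\big(1+|y-t|/u\big)^{-s'}
\]
whenever $\varphi\in\cB_m^0$ and $u+|y-t|$ is small. The \emph{2-microlocal frontier} of $f$ at $t$ is $\sigma_t(s')=\sup\{\sigma: f\in C_t^{\sigma-s',s'}\}$.
\end{definition}

The pointwise exponent $\alpha_f(t)$ is the supremum of the $s$ such that $f(x)-P(x)=O(|x-t|^s)$ for some polynomial $P$. The following facts are classical \cite{JM,Meyer,LVS}. The frontier is concave, with slopes in $[0,1]$. One has $f\in C_t^{s,s'}$ if and only if $I^\tau f\in C_t^{s+\tau,s'}$. Finally, $\alpha_f(t)\le\sup\{s:f\in C^{s,-s}_t\}$, with equality if $f$ is uniformly H\"older near $t$.

\begin{definition}
The \emph{profile} of $f$ at $t>0$ is the function
\[
G_t(\tau)=\alpha_{I^\tau f}(t)-\tau,\qquad \tau\ge0 .
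\]
\end{definition}

For $\tau>0$ the function $I^\tau f$ is uniformly H\"older, so $G_t(\tau)=\sup\{s: f\in C_t^{s,-s-\tau}\}$. Thus the part of the frontier below the $s'$ axis is the curve
\[
(s',\sigma)=(-\tau-G_t(\tau),\,-\tau),\qquad\tau>0 .
\]
A function with a dense set of jumps has $\sigma_t\le0$. Hence, for the processes studied here, \emph{the profile and the frontier determine each other}, and we state all results in terms of profiles. The right derivative $G_t'(\tau+)$ is the oscillation exponent of $I^\tau f$ at $t$ in the sense of \cite{ABJM}. The point $t$ is an \emph{oscillating singularity} if $G_t$ is not constant.

Set
\[
N_\tau(t,r)=\sup\big\{(u/r)^\tau|\langle df,\varphi_{y,u}\rangle| : \varphi\in\cB_m^0,\ u+|y-t|\le r\big\}.
\]
For $s\ge0$, $f\in C_t^{s,-s-\tau}$ means that $N_\tau(t,r)=O(r^s)$. So if $\tau>0$, $G_t(\tau)$ is finite and $m$ is large,
\begin{equation}\label{liminf}
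G_t(\tau)=\liminf_{r\to0}\frac{\log N_\tau(t,r)}{\log r}.
\end{equation}
It is enough to let $r$ run through the powers of $2$. Since $N_\tau$ is bounded, non-increasing and log-convex in $\tau$, a finite profile is non-negative, non-decreasing and concave on $(0,\infty)$.

\section{$2$-microlocal analysis of jump processes}\label{general}

From now on $r=2^{-j}$ denotes a dyadic scale. The constants implied by $\lesssim$ and $\asymp$ never depend on $r$.

\subsection{The deterministic spectrum}\label{setting}

Let $\pi$ be a L\'evy measure on $\R^d$ whose Blumenthal--Getoor index
\[
\beta=\inf\Big\{p>0:\int_{|a|\le1}|a|^p\,\pi(da)<\infty\Big\}
\]
is positive. We consider a semimartingale $X$ whose jump measure has compensator
\[
\kappa(x,a)\,dx\,\pi(da),\qquad 1\le\kappa\le K,
\]
with $\kappa$ predictable and $K$ constant. We assume that $X$ is the sum of its jumps larger than $1$, its compensated jumps of size at most $1$, a drift with bounded derivative, and a Brownian motion $W$ with arbitrary covariance. Put
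\[
\gamma=1/\beta\ \text{ if } W=0,\qquad \gamma=1/2\ \text{ otherwise.}
\]
If $\gamma>1$, we require $X$ to be the sum of its jumps, up to an affine function which does not affect the profiles and which we discard. Every L\'evy process with L\'evy measure $\pi$ is of this form, with $\kappa=1$.

By Poisson embedding (\cite[Chapter XIV]{Jacod}, see also \cite{BM}), an extension of the probability space carries a Poisson process $\cP$ on $\R_+\times\R^d\times[0,K]$, with intensity $dx\,\pi(da)\,dz$, such that the jumps of $X$ are the points of $\cP$ with $z\le\kappa(x,a)$. We only use that every jump is a point of $\cP$, and that every point with $z\le1$ is a jump.

The definition of $\beta$ has two standard consequences. For $0<\zeta<1/\beta$ there is $\eta_0>0$ such that, for small $r$,
\begin{equation}\label{rare}
r\,\pi(|a|>r^\zeta)\le r^{\eta_0} .
\end{equation}
Moreover, along a sequence of dyadic $A\to0$,
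\begin{equation}\label{many}
\pi(A<|a|\le2A)=A^{-\beta+o(1)} .
\end{equation}

A \emph{cluster} is a measure $\mu=\sum_{i=1}^na_i\delta_{x_i}$ with distinct $x_i\in[0,1]$ and $a_i\in\R^d$. For $0<u\le1$ and $\tau\ge0$, set
\[
\Phi^m_\mu(u)=\sup_{\varphi\in\cB_m,\ y\in\R}|\mu(\varphi_{y,u})|,\qquad
\|\mu\|_\tau=\sup_{0<u\le1}u^\tau\,\Phi^n_\mu(u).
\]
Note that $\|\mu\|_\tau$ is non-increasing in $\tau$ and that $\|\mu\|_0\asymp\max|a_i|$. The \emph{mass} at scale $r$ of a set $E$ of clusters with $n$ atoms is $r^n(\mathrm{Leb}\otimes\pi)^{\otimes n}(E)/n!$. Masses are added over $n$. For a L\'evy process, the mass is the expected number of sets of jumps in $[0,r]$ which, after rescaling time, form a cluster in $E$.

Let $\cG$ be the set of continuous, concave, non-decreasing functions from $[0,\infty)$ to $[0,\gamma]$.

\begin{definition}
A \emph{pattern} $T=(\zeta,F,\tau_0,v)$ consists of rationals $\tau_0\ge0$ and $0<v<\zeta<\gamma$, and of a non-decreasing, eventually constant, piecewise affine function $F$ with finitely many rational vertices. Let $\cC(T,r)$ be the set of clusters such that
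\[
\min_i|a_i|>r^\zeta,\qquad \|\mu\|_\tau\le r^{F(\tau)}\ \text{ for all }\tau\ge0,\qquad \|\mu\|_{\tau_0}\ge r^v .
\]
Let $M(T,r)$ be its mass. The \emph{cost} of $T$ is
\[
c(T)=\liminf_{r\to0}\frac{\log M(T,r)}{\log r}.
\]
The pattern \emph{fits} $G\in\cG$ if $G(\tau_0)<v$ and $\inf_\tau\big(G(\tau)\wedge\zeta-F(\tau)\big)>0$. The \emph{deterministic 2-microlocal spectrum} is
\[
D(G)=1-\sup\{c(T): T\text{ fits }G\}.
\]
No pattern fits the constant function $\gamma$, for which we set $D=1$.
\end{definition}

A pattern fitting $G$ describes clusters that are about as regular as $G$ demands at every order, and about as singular as $G$ allows at the order $\tau_0$. There are countably many patterns. By \eqref{rare}, clusters with more than $n_0$ atoms contribute $O(r^{\eta_0n_0})$ to $M(T,r)$. So, in bounding a cost from below by a finite number, we may assume that the number of atoms is bounded.

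\medskip

Let us now describe what was known. The stochastic theory begins with \cite{HLV}. It was extended to continuous martingales in \cite{BH}, and exceptional points of Gaussian processes are studied in \cite{Aya,EJV}. For L\'evy processes, the spectrum of the single number $G_t(0)$ is due to Jaffard \cite{J99}. See \cite{Dur} for refinements, and \cite{BFJS,Yang} for Markov processes.

The closest work is that of Balan\c{c}a \cite{Bal}. He found the spectrum of the constant profiles, and that of $G_t(\tau)$ for each single $\tau$. He bounded by $2\beta h-1$ the dimension of the oscillating singularities with exponent $h$, as well as their oscillation exponent. He showed that there are none when all jumps have the same sign, and he computed their dimension for two-sided power law L\'evy measures. These results do not say which non-constant profiles occur, nor on how large a set.

Producing oscillations with two nearby jumps of opposite signs is an idea of \cite{Bal}, and for L\'evy processes Proposition \ref{basic} below is essentially contained there. Our Cantor construction is of the kind used in ubiquity theorems, as in \cite{J00}. The main new step is the treatment of clusters of any size by divided differences.

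\subsection{Clusters of jumps}

For a finite set $S\subset[0,1]$ and $x\in S$, put
\[
P_S(x)=\prod_{x'\in S\setminus\{x\}}(x-x'),\qquad [S]=\sum_{x\in S}\frac{\delta_x}{P_S(x)},
\]
\[
Q_S(u)=\max_{x\in S}\prod_{x'\in S\setminus\{x\}}\frac1{u\vee|x-x'|}.
\]
Thus $[S](\psi)$ is the divided difference of $\psi$ on $S$. The next lemma says that Newton's classical expansion, with the nodes in a suitable order, involves no cancellation at any scale.

\begin{lemma}\label{newton}
Let $m\ge n$. The following hold for $0<u\le1$, with constants depending only on $m$.
\begin{enumerate}
\item[(i)] If $\#S\le n$, then $\Phi^m_{[S]}(u)\asymp Q_S(u)$.
\item[(ii)] Every cluster $\mu=\sum_{x\in S}a_x\delta_x$ with $n$ atoms can be written, independently of $m$, as $\mu=\sum_{l=1}^nb_l[S_l]$, where $S_l\subset S$, $b_l\in\R^d$,
\[
|a_x|\gtrsim\frac{|b_l|}{|P_{S_l}(x)|}\ \text{ for } x\in S_l,\qquad\text{and}\qquad
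\Phi^m_\mu(u)\asymp\max_l|b_l|\,Q_{S_l}(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ vanishing outside $(-1,1)$, with $\chi(0)=1$. For $x\in S$, the function
\[
\chi\Big(\frac{\cdot-x}{u}\Big)\prod_{x'\in S,\ 0<|x'-x|<u}\frac{\cdot-x'}{u}
\]
vanishes on $S\setminus\{x\}$. Testing any measure $\mu=\sum_{x\in S}a_x\delta_x$ against it gives
\begin{equation}\label{isolate}
\Phi^m_\mu(u)\gtrsim|a_xP_S(x)|\prod_{x'\ne x}\frac1{u\vee|x-x'|}.
\end{equation}
This contains the lower bound in (i).

For the upper bound, we may assume that some $x\in S$ lies in $[y-u,y+u]$. Let $S'=S\cap[y-2u,y+2u]$ and $P=\prod_{x'\in S\setminus S'}(\cdot-x')$. Then $[S](\varphi_{y,u})=[S'](\varphi_{y,u}/P)$. This is bounded by the supremum of the derivative of order $\#S'-1$ of $\varphi_{y,u}/P$, hence by $Cu^{1-\#S'}/|P(x)|\lesssim Q_S(u)$.

For (ii), choose $x\in S$ that \emph{minimizes} $|a_xP_S(x)|$, and set $S_n=S$, $b_n=a_xP_S(x)$. By minimality, $|b_n/P_S(x')|\le|a_{x'}|$ for every $x'\in S$. Applying \eqref{isolate} at every point of $S$ then gives $|b_n|Q_S\lesssim\Phi^m_\mu$. The measure $\mu'=\mu-b_n[S]$ is carried by $S\setminus\{x\}$, each of its atoms is at most twice the corresponding atom of $\mu$, and $\Phi^m_{\mu'}\lesssim\Phi^m_\mu$ by (i). Induction gives the expansion, the bounds on the atoms, and $|b_l|Q_{S_l}\lesssim\Phi^m_\mu$ for all $l$. The converse bound follows from (i).
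\end{proof}

The next three statements are proved in section \ref{proofs}. The first shows that the class of test functions is immaterial.

\begin{lemma}\label{norms}
Let $\mu$ have $n$ atoms and let $m\ge\tau+2$. With constants depending on $m$ and $n$,
\[
\|\mu\|_\tau\asymp\sup_{u\le1}u^\tau\Phi_\mu^m(u)\asymp\sup\big\{u^\tau|\mu(\varphi_{y,u})|:\varphi\in\cB_m^0,\ y\in\R,\ u\le1\big\}.
\]
Moreover, for $\delta\in(0,1]$, $\varphi\in\cB_m$ and any $u\ge\delta$, one has $|\mu(\varphi_{y,u})|\le C_{m,\delta}\Phi^m_\mu(\delta)$.
\end{lemma}

We work on a fixed bounded time interval, which is no restriction. When $\zeta$ is given, a point of $\cP$ is called \emph{$r$-large} if $|a|>r^\zeta$.

\begin{lemma}\label{small}
For each rational $\zeta\in(0,\gamma)$ there is an integer $n(\zeta)$ such that, almost surely, for all small $r=2^{-j}$ and all intervals $I$ of length at most $8r$:
\begin{enumerate}
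\item[(i)] $I$ contains at most $n(\zeta)$ $r$-large points, and these are at least $r^3$ apart;
\item[(ii)] the process $X$ deprived of its $r$-large jumps oscillates by at most $j^3r^\zeta$ on $I$.
\end{enumerate}
The same holds for $X-W$ and every rational $\zeta<1\wedge(1/\beta)$.
\end{lemma}

\begin{proposition}\label{basic}
Almost surely, for every $t>0$, the profile $G_t$ of $X$ belongs to $\cG$, and \eqref{liminf} holds for all $\tau\ge0$.
\end{proposition}

\subsection{Upper bound for the spectrum}

We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

\begin{proposition}\label{upper}
Almost surely, for every pattern $T$, the set $\{t:T\text{ fits }G_t\}$ has dimension at most $1-c(T)$ if $c(T)\le1$, and is empty if $c(T)>1$.
\end{proposition}

\begin{proof}
Suppose that $T$ fits $G=G_t$. Let $n=n(\zeta)$ and $\delta=1/(16(n+1))$. For small $r$, Lemma \ref{small}(i) provides $R\in[r/8,r/4]$ such that no $r$-large jump occurs at a time $x$ with $R<|x-t|<R+2\delta r$. Choose an interval $I=[lr/2,lr/2+r]$, with $l$ an integer, which contains $[t-R,t+R]$. Let $\mu_r$ be the cluster formed by the $r$-large jumps in $[t-R,t+R]$ when $I$ is mapped onto $[0,1]$.

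A test function of radius $u\le\delta r$ that sees one of these jumps sees no $r$-large jump outside $[t-R,t+R]$. By the last part of Lemma \ref{norms}, such radii suffice to estimate $\|\mu_r\|_\tau$. Lemmas \ref{norms} and \ref{small}(ii) therefore give, for each $\tau\ge0$,
\begin{equation}\label{compare}
\|\mu_r\|_\tau\lesssim N_\tau(t,r)+j^3r^\zeta,\qquad N_\tau(t,r/8)\lesssim\|\mu_r\|_\tau+j^3r^\zeta .
\end{equation}

Let $2\eta=\inf(G\wedge\zeta-F)$. Cut $[0,\infty)$ into finitely many intervals $[s_i,s_{i+1})$ on each of which $G$ varies by at most $\eta$. By \eqref{liminf} and \eqref{compare}, for small $r$ and $\tau\in[s_i,s_{i+1})$,
\[
\|\mu_r\|_\tau\le\|\mu_r\|_{s_i}\le r^{G(s_i)\wedge\zeta-\eta}\le r^{F(\tau)}.
\]
Since $G(\tau_0)<v<\zeta$, the second half of \eqref{compare} gives $\|\mu_r\|_{\tau_0}\ge r^v$ for infinitely many $r$.

Hence, for infinitely many $r$, the time $t$ lies in an interval $[lr/2,lr/2+r]$ in which some set of at most $n$ points of $\cP$ forms a cluster of $\cC(T,r)$. The expected number of such intervals is $O(r^{-1}K^nM(T,r))$. Summing $r^s$ times this number over dyadic $r$ gives a finite result for every $s>1-c(T)$. Both assertions follow.
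\end{proof}

\subsection{Lower bound for the spectrum}

A prescribed profile requires suitable clusters near $t$ at infinitely many scales. It also requires that nothing more singular comes close to $t$ at any small scale. Since the jumps to be avoided may be much more frequent than the clusters, they cannot be removed afterwards by comparing dimensions. The construction in section \ref{cantor} handles both requirements together and yields the following.

\begin{proposition}\label{lower}
Almost surely, the following holds for every non-empty open set $V\subset(0,\infty)$ and every $G\in\cG$. If $c(T)<1$ for all patterns $T$ that fit $G$, then $\{t\in V:G_t=G\}$ is non-empty and has dimension at least $D(G)$.
\end{proposition}

\subsection{Which frontiers occur, and how often?}

\begin{theorem}\label{main}
Let $X$ be a L\'evy process in $\R^d$ with $\beta>0$, or more generally a process as in section \ref{setting}. Almost surely:
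\begin{enumerate}
\item[(i)] for every $t>0$, $G_t\in\cG$ and $D(G_t)\ge0$;
\item[(ii)] for every family $\mathcal A\subset\cG$ and every non-empty open set $V\subset(0,\infty)$,
\[
\dim\{t\in V:G_t\in\mathcal A\}=0\vee\sup_{G\in\mathcal A}D(G).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{basic} and \ref{upper}. The lower bound in (ii) follows from Proposition \ref{lower}. For the upper bound, let $s\le1$ exceed the right-hand side. Every $G\in\mathcal A$ is fitted by a pattern with $c(T)>1-s$. As there are countably many patterns, Proposition \ref{upper} bounds the dimension by $s$.
\end{proof}

\begin{remark}
For a general L\'evy measure, the theorem does not decide whether a profile with $D(G)=0$ occurs. For stable processes this case is settled below.
\end{remark}

To compute $D$, we shall bound costs from above by exhibiting clusters.

\begin{lemma}\label{test}
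Let $T=(\zeta,F,\tau_0,v)$ fit $G$, and fix $n\ge1$, $\zeta'<\gamma$ and $v'<v$. Suppose that, along a sequence $r\to0$, there is a set of clusters with $n$ atoms, of mass at least $r^{c+o(1)}$, on which
\[
\min|a_i|>r^{\zeta'},\qquad\sup_{\tau\ge0}r^{-G(\tau)}\|\mu\|_\tau\lesssim1,\qquad\|\mu\|_{\tau_0}\gtrsim r^{v'}.
\]
Then $c(T)\le c$. In particular, if $G(\tau_0)=G(\infty)$, then $c(T)\le1-\beta G(\infty)$ provided $G(\infty)>0$.
\end{lemma}

\begin{proof}
Delete the atoms with $|a_i|\le r^\zeta$. This changes $\Phi^n_\mu$ by $O(r^\zeta)$. By Lemma \ref{newton}, lowering $n$ to the new number of atoms changes it by a bounded factor. So the remaining cluster lies in $\cC(T,r)$ for small $r$. By \eqref{rare}, integrating over a deleted atom contributes a factor at most $1$. Hence the given mass is $O(M(T,r))$. For the last assertion, use one atom with $|a|\asymp r^{G(\infty)}$ and \eqref{many}.
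\end{proof}

\section{Applications to stable processes and to oscillating singularities}\label{appl}

\subsection{Stable processes}\label{secstable}

In this section $W=0$, $0<\alpha<2$, and $\pi$ has a density which is at most $C|a|^{-d-\alpha}$ on $\R^d$ and at least $C^{-1}|a|^{-d-\alpha}$ near $0$. Then $\beta=\alpha$ and $\gamma=1/\alpha$. This covers isotropic stable processes, real stable processes with jumps of both signs, and their tempered or truncated versions.

Let $G\in\cG$ and $w=G(\infty)$. By a \emph{tangent} of $G$ we mean a line $\ell(s)=h+\theta s$, with $\theta>0$, which is tangent to $G$ at a non-integer point of differentiability. Every non-constant $G$ has tangents. We attach two numbers to a tangent:
\begin{itemize}
\item $k=\lceil(w-h)/\theta\rceil\ge1$ is the first integer at which $\ell\ge w$;
\item $e$ is the smallest non-negative number such that the segment from $(k-1,\ell(k-1))$ to $(k,w+e)$ lies above the graph of $G$.
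\end{itemize}
The point of tangency lies in $(0,k)$. One has $e\le\ell(k)-w$, with equality if this point lies in $(k-1,k)$. Define
\begin{equation}\label{cost}
\begin{split}
C(G,\ell)={}&(k+1)(1-\alpha w)+(w-h)\\
&+(d+2\alpha)\sum_{i=0}^{k-1}\big(w-\ell(i)\big)+\big(1+(k-1)\alpha\big)e .
\end{split}
\end{equation}

\begin{theorem}\label{stable}
If $G\equiv w$ is constant, then $D(G)=\alpha w$. Otherwise
\[
D(G)=1-\sup\{C(G,\ell):\ell\text{ is a tangent of }G\}.
\]
Almost surely, the profiles that occur along the path are exactly the $G\in\cG$ with $D(G)\ge0$. Each of them occurs in every open interval, on a set of dimension $D(G)$.
\end{theorem}

\begin{proof}
We start with an identity. Let $\theta_1\ge\dots\ge\theta_n\ge0$ and $\rho_i=r^{\theta_i}$. Given $b\neq0$, let $g$ be the concave function with slope $\theta_i$ on $[i-1,i]$, constant on $[n,\infty)$, and such that $r^{g(n)}=|b|$. Then
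\begin{equation}\label{polygon}
\sup_{0<u\le1}u^s|b|\prod_{i=1}^n\frac1{u\vee\rho_i}=r^{g(s)},\qquad s\ge0 .
\end{equation}
Indeed, the supremum is attained at $u=\rho_i$ if $i-1\le s\le i$, and at $u=1$ if $s\ge n$.

\smallskip
\emph{Step 1: lower bound for the costs.} Let $\ell$ be tangent to $G$ at $\tau$. For small $\eta>0$, choose a pattern $T$ fitting $G$, with $F\ge G-\eta$, $\tau<\tau_0<\tau+\eta$ and $v\le G(\tau)+\eta$. We claim that
\begin{equation}\label{claim}
c(T)\ge C(G,\ell)-o_\eta(1),
\end{equation}
where $o_\eta(1)$ depends only on $G,\tau,\eta$ and tends to $0$ with $\eta$.

Let $\mu\in\cC(T,r)$ have a bounded number of atoms. In the expansion of Lemma \ref{newton}, choose the term $b[S]$, and the point $x_0\in S$ in the definition of $Q_S$, which contribute most to $\|\mu\|_{\tau_0}$. Number the other points of $S$ by increasing distance $\rho_i=|x_i-x_0|=r^{\theta_i}$, and let $g$ be given by \eqref{polygon}. Then $r^{g(s)}\lesssim\|\mu\|_s$ for all $s$, and $r^{g(\tau_0)}\gtrsim\|\mu\|_{\tau_0}$. For small $r$ this gives
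\[
g\ge G-2\eta\ \text{ on }[0,\infty),\qquad g(\tau)\le G(\tau)+2\eta .
\]
Now $g$ is affine on $[\lfloor\tau\rfloor,\lceil\tau\rceil]$ and $G$ is differentiable at $\tau$. So the slope of $g$ on this interval is $\theta+o_\eta(1)$, and by concavity
\begin{equation}\label{below}
g(i)\le\ell(i)+o_\eta(1),\qquad 0\le i\le k .
\end{equation}

Put $w'=w-2\eta$, and let $p$ be the first integer with $g(p)\ge w'$. Then $p\le\#S-1$. By \eqref{below}, $p\ge k$ when $\eta$ is small. Let $S'=\{x_0,\dots,x_p\}$ and $b'=r^{g(p)}$. Since $|b|=b'\prod_{l>p}\rho_l$, and $|x_i-x_l|\le2\rho_l$ for $i\le p<l$, the atoms of $\mu$ on $S'$ satisfy
\begin{equation}\label{ampl}
|a_i|\gtrsim A_i:=b'/|P_{S'}(x_i)|,\qquad 0\le i\le p .
\end{equation}
On the other hand, the moments of $\mu$ are small:
\begin{equation}\label{mom}
\Big|\int x^i\,d\mu\Big|\lesssim\inf_s\|\mu\|_s\le r^{w'},\qquad 0\le i<p .
\end{equation}

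We estimate the mass of the clusters satisfying \eqref{ampl} and \eqref{mom}. The numbers $g(0),\dots,g(p)$ stay in a bounded set, because $-2\eta\le g(i)<w$ for $i<p$, and $\theta_p\le\theta+o_\eta(1)$. So, at the price of a power of $j$, we may fix $p$ and the labels of the atoms in $S'$, and fix $\rho_1,\dots,\rho_p,b'$ up to a factor $2$. With $\Delta=\prod_{i<l\le p}|x_i-x_l|$, one has
\[
\prod_{i\le p}A_i=\frac{b'^{\,p+1}}{\Delta^2},\qquad\prod_{i<p}A_i=\frac{b'^{\,p}\,|P_{S'}(x_p)|}{\Delta^2}.
\]

Fix all positions, and all amplitudes other than $a_0,\dots,a_{p-1}$. The affine map from $(a_0,\dots,a_{p-1})$ to the moments in \eqref{mom} has Vandermonde Jacobian $(\Delta/|P_{S'}(x_p)|)^d$. The density of $\pi$ at $a_i$ is $O(A_i^{-d-\alpha})$. Integration over $a_p$ gives a factor $O(A_p^{-\alpha})$. Thus the integral over $a_0,\dots,a_p$ is at most a constant times
\begin{equation}\label{selberg}
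\Big(\frac{r^{pw'}|P_{S'}(x_p)|}{\Delta\prod_{i<p}A_i}\Big)^{d}\prod_{i\le p}A_i^{-\alpha}
=\Delta^{d+2\alpha}\;b'^{\,-(p+1)\alpha-pd}\;r^{pdw'}.
\end{equation}
Here $\Delta\lesssim\prod_{l\le p}\rho_l^{\,l}=r^{\sum_{i<p}(g(p)-g(i))}$. The positions $x_0,\dots,x_p$ range over a set of volume $O(r^{g(p)-g(0)})$, and they come with the factor $r^{p+1}$. Each remaining atom contributes at most $1$, by \eqref{rare}. Collecting exponents, the mass is $O(r^\Lambda)$, where
\begin{equation}\label{Lambda}
\begin{split}
\Lambda={}&(p+1)(1-\alpha w')+(w'-g(0))\\
&+(d+2\alpha)\sum_{i<p}(w'-g(i))+\big(1+(p-1)\alpha\big)(g(p)-w').
\end{split}
\end{equation}

All these terms are non-negative. By \eqref{below} and $p\ge k$, the first three are at least the corresponding terms of \eqref{cost}, up to $o_\eta(1)$. This suffices if $e=0$. If $e>0$, note that $g$ is affine on $[k-1,k]$, lies above $G-2\eta$, and has $g(k-1)\le\ell(k-1)+o_\eta(1)$. The minimality of $e$ then forces $g(k)\ge w+e-o_\eta(1)$. Hence $p=k$, and the last terms compare as well. This proves \eqref{claim}.

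If $G\equiv w<\gamma$, every cluster of a fitting pattern has an atom $\gtrsim r^v$. So $c(T)\ge1-\alpha v$, and $v$ may be taken arbitrarily close to $w$.

\smallskip
\emph{Step 2: optimal clusters.} Assume $G(0)>0$, and let $\ell$ be tangent to $G$ at $\tau$. Let $g$ be equal to $\ell$ on $[0,k-1]$, equal to $w+e$ on $[k,\infty)$, and affine in between. Then $g$ is concave, its slopes $\theta_1,\dots,\theta_k$ are positive, and $G\le g\le\ell$. In particular $g(\tau)=G(\tau)<w$.

Put $\rho_i=r^{\theta_i}$. Take $x_0\in[0,1/2]$ and $x_i-x_{i-1}\in[\rho_i,2\rho_i]$, so that $|x_i-x_l|\asymp\rho_l$ for $i<l$. With $S_i=\{x_0,\dots,x_i\}$, consider the clusters
\[
\mu=\sum_{i=0}^kb_i[S_i],\qquad r^{g(k)}\le|b_k|\le2r^{g(k)},\qquad|b_i|\le r^w\ \text{ for }i<k .
\]
By Lemma \ref{newton}(i) and \eqref{polygon}, $\|b_i[S_i]\|_s\asymp|b_i|\,r^{g(s\wedge i)-g(i)}$, uniformly in $s$. Since $g(i)<w$ for $i<k$, we get
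\[
\|\mu\|_s\lesssim r^{g(s)\wedge w}\le r^{G(s)}\ \text{ for all }s,\qquad\|\mu\|_\tau\asymp r^{G(\tau)} .
\]
For $i<k$, each atom of $b_i[S_i]$ is $O(r^{w-g(i)})$ times the atom of $b_k[S_k]$ at the same place. So $|a_l|\asymp A_l=r^{g(k)}/|P_{S_k}(x_l)|$, and $r^{g(k-1)}\lesssim A_l\lesssim r^{g(0)}$. In particular the lower bound on the density of $\pi$ applies.

The map $(b_i)\mapsto(a_i)$ is triangular, with Jacobian $\Delta^{-d}$. The mass of our clusters is therefore of order
\[
r^{k+1}\,\prod_{i=1}^k\rho_i\;\cdot\;r^{kdw+dg(k)}\,\Delta^{-d}\prod_{l=0}^kA_l^{-d-\alpha},\qquad\text{where }\Delta\asymp\prod_{l=1}^k\rho_l^{\,l}.
\]
This is the quantity computed in \eqref{selberg} and \eqref{Lambda}, with $p=k$ and $w'=w$. It is of order $r^{C(G,\ell)}$.

\smallskip
\emph{Step 3: conclusion.} Let $C^*(G)=\sup_\ell C(G,\ell)$, or $C^*(G)=1-\alpha w$ if $G$ is constant. In both cases $C^*(G)\ge1-\alpha w$. Let $T$ fit $G$, and assume first that $G(0)>0$. If $G(\tau_0)=w$, Lemma \ref{test} gives $c(T)\le1-\alpha w$. Otherwise $G$ has a tangent at some $\tau>\tau_0$ with $G(\tau)<v$. Since $\|\mu\|_{\tau_0}\ge\|\mu\|_\tau$, Lemma \ref{test} applies to the clusters of Step 2. In both cases $c(T)\le C^*(G)$.

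Now let $G$ be arbitrary and put $G^\lambda=\gamma-\lambda(\gamma-G)$. For $\lambda<1$ close to $1$, the pattern $T$ still fits $G^\lambda$, and $G^\lambda(0)>0$. This change leaves $k$ unchanged and multiplies each term of \eqref{cost} by $\lambda$. Hence $c(T)\le\lambda C^*(G)$. With Step 1 this gives $D(G)=1-C^*(G)$. It also shows that, if $D(G)\ge0$, every pattern fitting $G$ has cost strictly less than $1$. Proposition \ref{lower} and Theorem \ref{main} complete the proof.
\end{proof}

\begin{remark}\label{trunc}
Let $\ell$ be tangent to $G$ at $\tau$, and let $G(\tau)<w_1\le w$. For small $\eta$, the patterns used in Step 1 for $G\wedge w_1$ also fit $G$. Hence $D(G)\le1-C(G\wedge w_1,\ell)$.
\end{remark}

We deduce the spectrum of oscillating singularities, in the sense of \cite{ABJM}, for $X$ and for all its primitives.

\begin{corollary}\label{corosc}
For $\tau\ge0$, $0\le h<1/\alpha$ and $\theta>0$, put $k=\lfloor\tau\rfloor+1$ and
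\[
D_\tau(h,\theta)=1-(k+1)(1-\alpha h)-\theta\Big[k+(k+1)\alpha\tau+dk\Big(\tau-\frac{k-1}2\Big)\Big].
\]
Almost surely, for all $(\tau,h,\theta)$, the set of times where $I^\tau X$ has H\"older exponent $h+\tau$ and oscillation exponent $\theta$ has dimension $D_\tau(h,\theta)$ if this number is positive, and is empty otherwise. For $X$ itself,
\[
D_0(h,\theta)=2\alpha h-1-\theta .
\]
\end{corollary}

\begin{proof}
Let $\ell(s)=h+\theta(s-\tau)$ and $h<w_1<\ell(k)\wedge\gamma$. Formula \eqref{cost} for this line, with $w=w_1$ and $e=\ell(k)-w_1$, gives the value
\begin{equation}\label{value}
1-D_\tau(h,\theta)+dk(w_1-h).
\end{equation}
If $D_\tau(h,\theta)>0$, then $\ell(0)>0$. So $\ell\wedge w_1\in\cG$, and $D(\ell\wedge w_1)\to D_\tau(h,\theta)$ as $w_1\downarrow h$.

Conversely, let $G(\tau)=h$ and $G'(\tau+)=\theta$, and take $w_1<G(\infty)$ as above. The tangents $\ell_s$ at points $s\downarrow\tau$ converge to $\ell$, and $C(G\wedge w_1,\ell_s)$ converges to \eqref{value}. By Remark \ref{trunc}, $D(G)<D_\tau(h,\theta)$. Now apply Theorem \ref{main}.
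\end{proof}

The next result says how much regularity can still be gained after $\tau$ integrations.

\begin{corollary}\label{corhyp}
Let $\lambda_c=1/(2d+4\alpha)$. Almost surely:
\begin{enumerate}
\item[(i)] if $w=G_t(\infty)<1/\alpha$, then $G_t$ is constant on $[\alpha w/(1-\alpha w),\infty)$;
\item[(ii)] for all $t>0$ and $\tau>0$, one has $G_t(\infty)-G_t(\tau)\le\lambda_c/\tau$;
\item[(iii)] if $0<\lambda<\lambda_c$ and $\tau_*$ is large, the profile $G(\tau)=1/\alpha-\lambda/(\tau+\tau_*)$ occurs, on a set of dimension $1-\lambda/\lambda_c+O(1/\tau_*)$.
\end{enumerate}
In particular, the constant in (ii) is optimal.
\end{corollary}

\begin{proof}
Let $\ell(s)=h+\theta s$ be tangent to $G=G_t$ at $\tau$, so that $C(G,\ell)\le1$. Then $(k+1)(1-\alpha w)\le1$ and $\tau<k$, which gives (i).

The sum in \eqref{cost} lies between $\Sigma$ and $\Sigma+(w-h)$, where
\[
\Sigma=\frac{(w-h)^2}{2\theta}=\frac{(w-G(\tau)+\theta\tau)^2}{2\theta}\ge2\tau\,(w-G(\tau)).
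\]
This gives (ii) at points of tangency. These are dense in $\{G<w\}$, so (ii) holds everywhere.

For the profile in (iii), $\Sigma=\lambda(2\tau+\tau_*)^2/(2(\tau+\tau_*)^2)$, whose supremum is $2\lambda$. The first term of \eqref{cost} vanishes, and $w-h\le2\lambda/\tau_*$. Since $e\le\theta$, the last term is at most $\theta+\alpha(w-h)=O(1/\tau_*)$.
\end{proof}

\subsection{Stable integrals and linear fractional stable motion}

Let $Z$ be a real $\alpha$-stable process with jumps of both signs, without drift if $\alpha<1$.

\begin{example}
Let $X_t=\int_0^t\psi_x\,dZ_x$, where $\psi$ is predictable and $|\psi|$ lies between two positive constants. The jump compensator of $X$ lies between two multiples of $|a|^{-1-\alpha}dx\,da$. So Theorem \ref{stable} and its corollaries apply, with $d=1$. No regularity of $\psi$ is needed. This includes every solution of $dX_t=f(X_{t-})\,dZ_t$ with $f$ measurable and $|f|$ bounded away from $0$ and $\infty$.
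\end{example}

\begin{example}
Let $1<\alpha<2$, $1/\alpha<H<1$ and $\tau=H-1/\alpha$. On $(0,\infty)$, the linear fractional stable motion
\[
L_t=\int_\R\big((t-x)_+^\tau-(-x)_+^\tau\big)\,dZ_x
\]
differs from $\Gamma(\tau+1)I^\tau Z$ by a smooth function. Its frontiers are therefore those of Theorem \ref{stable}, translated upwards by $\tau$. By Corollary \ref{corosc}, the set where $L$ has H\"older exponent $h<H$ and oscillation exponent $\theta>0$ has dimension
\[
1-2\alpha(H-h)-\theta\big(1+(2\alpha+1)(H-1/\alpha)\big)
\]
if this number is positive, and is empty otherwise.
\end{example}

\subsection{Oscillating singularities of a general L\'evy process}

We return to the setting of section \ref{setting}. Let $Z_n(A,\eps)$ be the set of $(a_1,\dots,a_n)$ such that
\[
A\le\max|a_i|\le2A,\qquad\min|a_i|\ge A^{1+2\eps},\qquad|a_1+\dots+a_n|\le A^{1+\eps}.
\]
For $n\ge2$, define the \emph{cancellation index} $\beta_n\in[-\infty,n\beta]$ by
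\[
\beta_n=\limsup_{\eps\to0}\beta_n(\eps),\qquad
\beta_n(\eps)=\limsup_{A\to0}\frac{\log\pi^{\otimes n}(Z_n(A,\eps))}{\log(1/A)}.
\]

\begin{theorem}\label{osc}
Let $\Theta(h)=\sup_{n\ge2}(\beta_nh-n+1)$. Almost surely, for every $h\in(0,\gamma)$, the set of oscillating singularities with $\alpha_X(t)=h$ has dimension $0\vee\Theta(h)$, and it is empty if $\Theta(h)<0$. There are none with $h=0$ or $h=\gamma$.

Consequently, $X$ almost surely has oscillating singularities if
\[
\gamma\beta_n>n-1\quad\text{for some }n\ge2,
\]
and almost surely has none otherwise.
\end{theorem}

\begin{proof}
Let $G\in\cG$ be non-constant, with $G(0)=h>0$. Take $\eps$ with $h(1+2\eps)<G(\infty)$, and a rational $\zeta\in(h(1+\eps),h(1+2\eps))$. For small $\eta$, choose a fitting pattern with this $\zeta$ and with $F\ge G\wedge\zeta-\eta$, $\tau_0=0$, $v<h+\eta$. Clusters with more than $n_0$ atoms have mass $O(r^2)$, where $n_0$ does not depend on $\eps$ once $\eps$ is small. The others satisfy
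\[
r^{h+\eta}\lesssim\max|a_i|\lesssim r^{h-\eta},\qquad\min|a_i|>r^\zeta,\qquad\Big|\sum a_i\Big|\lesssim r^{\zeta-\eta}.
\]
So $n\ge2$, and $(a_i)\in Z_n(A,\eps)$ for a dyadic $A\in[r^{h+2\eta},r^{h-2\eta}]$. It follows that
\[
c(T)\ge2\wedge\min_{2\le n\le n_0}\big(n-(h+2\eta)(\beta_n(\eps)\vee0)\big).
\]
Letting $\eta\to0$ and then $\eps\to0$ gives $D(G)\le(-1)\vee\Theta(h)$.

If $G(0)=0$, choose instead $\tau_0=0$ and $v<F(\infty)<\zeta<G(\infty)\wedge(1/2\beta)$. Again two atoms are needed, so $c(T)\ge2(1-\beta\zeta)>1$ and $D(G)<0$. A profile with $G(0)=\gamma$ is constant.

For the lower bound, fix $n$ with $\beta_nh>n-1$, and a small $\eps$ with $\beta_n(\eps)$ close to $\beta_n$. Let $\theta=h\eps$ and $G(\tau)=h+\theta(\tau\wedge1)$. Take $A$ along a sequence realizing $\beta_n(\eps)$, and $r$ with $r^h\asymp A$. Consider the clusters with amplitudes in $Z_n(A,\eps)$ and consecutive gaps in $[r^\theta,2r^\theta]$. They satisfy
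\[
\Phi^n_\mu(u)\lesssim A\wedge\big(A^{1+\eps}+Ar^\theta/u\big),\qquad\Phi^n_\mu(r^\theta)\gtrsim A .
\]
Hence $\|\mu\|_\tau\lesssim r^{G(\tau)}$ for all $\tau$, and $\|\mu\|_\tau\asymp r^{G(\tau)}$ for $\tau\le1$. Their mass is $r^{c+o(1)}$, with $c=n+(n-1)\theta-h\beta_n(\eps)$. By Lemma \ref{test}, a pattern fitting $G$ has cost at most $c$ if $\tau_0\le1$, and at most $1-\beta h\le c$ if $\tau_0>1$. So $D(G)\ge1-c$, which is arbitrarily close to $\beta_nh-n+1$. Theorem \ref{main} gives the first part.

Finally, if $\gamma\beta_n>n-1$, then $\Theta(h)>0$ for $h$ close to $\gamma$. If there is no such $n$, then $\Theta(h)\le h/\gamma-1<0$ for all $h<\gamma$.
\end{proof}

For a real process with jumps of one sign, all the $\beta_n$ equal $-\infty$. In the stable case $\beta_2=2\alpha$ and $\Theta(h)=2\alpha h-1$. This recovers the corresponding results of \cite{Bal}.

\begin{example}\label{exxi}
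Take $W=0$ and the measure $\pi_\xi$ of \eqref{pixi}. Let $n_\xi$ be the least number of atoms of $\pi_\xi$, repetitions allowed, whose sum is zero. It is finite if and only if $\xi$ is rational.

If $n<n_\xi$, any $n$ atoms satisfy $|\sum a_i|\ge c_n\max|a_i|$ with $c_n>0$. Otherwise, rescaling by powers of $2$ and passing to a limit would give an exact relation with at most $n$ terms. So $\beta_n=-\infty$ for $n<n_\xi$. Rescaling one exact relation gives $\beta_{n_\xi}=n_\xi\beta$.

Thus there is no oscillating singularity when $\xi$ is irrational. When $\xi$ is rational, $\Theta(h)=1-n_\xi(1-\beta h)$.
\end{example}

\section{Proof of intermediate results}\label{proofs}

\subsection{Proof of Lemma \ref{norms}}

For $m\ge n$, the first equivalence follows from Lemma \ref{newton}(ii). Let $m<n$, so that $\Phi^n_\mu\le\Phi^m_\mu$. Convolve $\varphi\in\cB_m$, at the scales $2^{-l}$, with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,m$ vanish. Taking successive differences gives $\varphi=\sum_{l\ge0}\varphi_l$, with uniformly bounded supports and $\|\varphi_l^{(i)}\|_\infty\lesssim2^{l(i-m)}$ for $i\le n$. By a partition of unity, $\varphi_l$ is a sum of $O(2^l)$ functions $C2^{-lm}\psi_{y,2^{-l}}$ with $\psi\in\cB_n$. Hence
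\[
u^\tau\Phi^m_\mu(u)\lesssim\sum_{l\ge0}2^{l(1-m+\tau)}\|\mu\|_\tau\lesssim\|\mu\|_\tau .
\]

Given $\varphi\in\cB_m$, $y$ and $u$, the interval $[y-u,y+u]$ contains an open interval of length $2u/(n+1)$ without atoms. We may modify $\varphi_{y,u}$ there so that its moments of orders $0,\dots,m$ vanish. The result is a bounded multiple of some $\psi_{y,u}$ with $\psi\in\cB_m^0$, and it has the same integral against $\mu$. This gives the second equivalence.

The last assertion follows by multiplying $\varphi_{y,u}$ by a partition of unity of $[0,1]$ at scale $\delta$. \qed

\subsection{Proof of Lemma \ref{small}}

By \eqref{rare}, the probability that some interval of length $8r$ contains more than $n$ $r$-large points is $O(r^{\eta_0(n+1)-1})$. The probability that two such points are closer than $r^3$ is $O(r)$. For large $n$, the Borel--Cantelli lemma gives (i).

Let $A=r^\zeta$. Put $p=2\wedge(1/\zeta)$ if $\gamma\le1$, and $p=1\wedge(1/\zeta)$ if $\gamma>1$. Then $\int_{|a|\le1}|a|^p\pi(da)<\infty$ and $r\le A^p$. On a dyadic interval of length $r$, the compensated sum of the jumps of size at most $A$ is a martingale whose predictable quadratic variation is $O(rA^{2-p})=O(A^2)$. By Bernstein's inequality, its supremum exceeds $j^2A$ with probability $O(\exp(-cj^2))$. This is summable over all dyadic intervals.

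The remaining drift varies by at most $Cr(1+\int_{A<|a|\le1}|a|\,\pi(da))$ if $\gamma\le1$, and by at most $Cr\int_{|a|\le A}|a|\,\pi(da)$ if $\gamma>1$. In both cases this is $O(rA^{1-p})=O(A)$. If $W\ne0$, then $\zeta<1/2$ and $W$ oscillates by $O(jr^{1/2})$. This proves (ii). For $X-W$, the argument only needs $\zeta<1\wedge(1/\beta)$. \qed

\subsection{Proof of Proposition \ref{basic}}

We first show that $G_t(\tau)\le\gamma$ for $\tau>0$. Fix $m$, and $\varphi\in\cB^0_m$ with $\varphi(0)\ne0$.

Suppose that $\gamma=1/\beta$. Fix rationals $\zeta<\gamma$ and $\eps>0$ small. Take $A$ as in \eqref{many}, and dyadic $u,r$ with $u^\zeta\asymp A^{1+\eps}$ and $r\asymp A^{\beta-2\eps}$. Call a dyadic interval of length $u$ good if it contains exactly one $u$-large point, and this point lies in its middle third and has $|a|>A$ and $z\le1$. These events are independent and have probability $\gtrsim uA^{-\beta+\eps}$. So a dyadic interval of length $r$ contains no good interval with probability at most $\exp(-cA^{-\eps})$. By Borel--Cantelli, eventually they all contain one. Test $dX$ with $\varphi$, centred at the jump and of radius $u/3$. Lemma \ref{small}(ii) gives
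\[
N_\tau(t,2r)\gtrsim(u/r)^\tau A\qquad\text{for every }t .
\]
Letting $\eps\to0$ and $\zeta\to\gamma$ gives $G_t(\tau)\le\gamma$.

Otherwise $W\ne0$ and $\beta<2$. Take $\eps>0$ and $\zeta$ with $(1+\eps)/2<\zeta<1\wedge(1/\beta)$, and let $u=r^{1+\eps}$. By Lemma \ref{small}, $[t-r,t+r]$ contains an interval of length $r/(n(\zeta)+1)$ on which $X-W$ oscillates by at most $j^3r^\zeta$. The variables $\langle dW,\varphi_{y,u}\rangle$, $y\in2u\mathbf Z$, are independent Gaussian vectors of order $u^{1/2}$. By Borel--Cantelli, eventually every interval of that length contains the support of one of them whose norm exceeds $u^{1/2}$. Hence $N_\tau(t,r)\gtrsim r^{\eps\tau+(1+\eps)/2}$ for every $t$, and $G_t(\tau)\le1/2$.

It remains to treat $\tau=0$. Let $h=G_t(0+)$. Since $N_0\ge N_\tau$, the facts recalled in section \ref{back} give
\[
\alpha_X(t)\le\liminf_{r\to0}\frac{\log N_0(t,r)}{\log r}\le h .
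\]
If $h>0$, take rationals $0<\zeta<\zeta'<h$. Suppose that $[t-r,t+r]$ contains a jump larger than $r^\zeta$. Test at this jump with radius $r^3$, and apply Lemma \ref{small} with $\zeta'$. We get $N_\tau(t,2r)\gtrsim r^{\zeta+2\tau}$. If $\tau>0$ is such that $\zeta+2\tau<h$, this fails for all small $r$. So there is no such jump, and $X$ oscillates by at most $j^3r^\zeta$ on $[t-r,t+r]$. Hence $\alpha_X(t)\ge h$. \qed

\subsection{Proof of Proposition \ref{lower}}\label{cantor}

For fixed $t$ and $\zeta$, \eqref{rare} and Borel--Cantelli show that $[t-r,t+r]$ eventually contains no $r$-large point. By Lemma \ref{small} and Fubini's theorem, $G_t\equiv\gamma$ for almost every $t$. We may therefore assume that $G\not\equiv\gamma$.

\smallskip
\emph{Step 1: marked intervals.} Fix a pattern $T$ with $c(T)<1$, and a sequence $\cR$ of scales along which $M(T,r)=r^{c(T)+o(1)}$. A dyadic interval $I$ of length $r\in\cR$ is \emph{marked} if its $r$-large points all have $z\le1$ and form, after rescaling, a cluster of $\cC(T,r)$. At a given scale these events are independent, with probability
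\[
q=M(T,r)\exp\big(-Kr\pi(|a|>r^\zeta)\big)=r^{c(T)+o(1)}.
\]
Apply Chernoff's bound to blocks of $\lceil j^4/q\rceil$ consecutive intervals. Almost surely, for small $r\in\cR$ and uniformly over intervals $U$, the number of marked intervals that meet $U$, or that lie in $U$, is
\begin{equation}\label{count}
\big(1+O(1/j)\big)|U|\,q/r+O(j^4).
\end{equation}

For dyadic $R\ge r$, say that $I$ is \emph{disturbed at scale $R$} if an $R$-large point outside $I$ lies within distance $2R$ of $I$. This event is independent of the marking of $I$, and has probability $O(R^{\eta_0})$. Let $Y(r,\rho)$ be $r/q$ times the number of marked intervals disturbed at some scale in $[r,\rho]$. Then $E\,Y(r,\rho)=O(\rho^{\eta_0})$. By Fatou's lemma and monotonicity in $\rho$, almost surely
\begin{equation}\label{fatou}
\lim_{\rho\to0}\ \liminf_{r\in\cR}Y(r,\rho)=0 .
\end{equation}

From now on we fix an outcome for which Lemma \ref{small} and Proposition \ref{basic} hold, and for which \eqref{count} and \eqref{fatou} hold for all patterns of cost less than $1$. The rest of the proof is deterministic.

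\smallskip
\emph{Step 2: undisturbed intervals.} We claim that there are a dyadic $\delta=\delta(\zeta)<1$ and $r_*>0$ with the following property. Given a dyadic $r'\le r_*$, there are arbitrarily small $r\in\cR$ such that every dyadic interval $J$ of length $r'$ contains at least $r'q/(4r)$ marked intervals which are undisturbed at all scales in $[r,\delta r']$.

Fix a rational $\zeta'\in(\zeta,\gamma)$. Apply Lemma \ref{small}(i) with $\zeta'$, at the largest dyadic scale below $R^{\zeta/\zeta'}$. For $R\le r'\le r_*$, it shows that there are $O(1+r'R^{-\zeta/\zeta'})$ points with $|a|>R^\zeta$ within distance $3R$ of $J$. The intervals of radius $3R$ around these points, for all dyadic $R\le\delta r'$, have total length at most
\[
C\sum_{R\le\delta r'}R\,\big(1+r'R^{-\zeta/\zeta'}\big)\le C'\big(\delta+\delta^{1-\zeta/\zeta'}\big)r' .
\]
Choose $\delta$ so that this is at most $r'/3$.

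By \eqref{fatou}, there is $\rho<\delta r'$ such that $Y(r,\rho)<r'/4$ for infinitely many $r\in\cR$. Remove from $J$ the intervals above for which $R>\rho$. What remains is a finite union of intervals, independent of $r$, of length at least $2r'/3$. By \eqref{count} it contains at least $(2/3-o(1))r'q/r$ marked intervals. None of them is disturbed at a scale in $(\rho,\delta r']$, and fewer than $r'q/(4r)$ are disturbed at a scale in $[r,\rho]$. The claim follows.

\smallskip
\emph{Step 3: the Cantor set.} Choose patterns $T_k=(\zeta_k,F_k,\tau_k,v_k)$, $k\ge1$, fitting $G$, such that $F_k\to G$ uniformly, $v_k-G(\tau_k)\to0$, and every rational $\tau$ with $G(\tau)<\gamma$ appears infinitely often among the $\tau_k$. Write $\delta_k=\delta(\zeta_k)$ and $D=D(G)$.

Start from a closed dyadic interval of length $r_0$ in $V$. Given the intervals of generation $k-1$, of length $r_{k-1}$, apply Step 2 to $T_k$. This gives a scale $r_k=2^{-j_k}$, a probability $q_k$, and undisturbed marked intervals, which form generation $k$. Put $m_0=1$ and $m_k=4m_{k-1}r_k/(r_{k-1}q_k)$.

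Since $r_k$ may be taken arbitrarily small, and $c(T_k)\le1-D$, we can ensure that:
\begin{enumerate}
\item[(a)] \eqref{count} holds for $T_k$ at scale $r_k$, and $j_k^4m_k\le r_k^{D-1/k}$;
\item[(b)] $r_k$ is below the thresholds of Step 2 and of Lemma \ref{small} for $T_{k+1}$;
\item[(c)] $1/\delta_{k+1}$, $n(\zeta_{k+1})$ and the constants of Lemma \ref{norms} for $n\le n(\zeta_{k+1})$ and $m\le k+1$ are at most $\log(1/r_k)$;
\item[(d)] $j_k^3r_k^{\zeta_k-v_k}\le j_k^{-k}$.
\end{enumerate}
We impose (b) and (c) for $k=0$ as well. Let $E\subset V$ be the non-empty compact set of points that belong to an interval of every generation.

\smallskip
\emph{Step 4: the profile on $E$.} Let $t\in E$, and fix $\tau\ge0$ and a large $m$. Let $I$ be an interval of generation $k$ containing $t$, and $\mu\in\cC(T_k,r_k)$ its cluster. All atoms of $\mu$ are jumps of $X$. For dyadic $R\in[r_k,\delta_kr_{k-1}]$, every $R$-large jump in $[t-R,t+R]$ is one of them. The atoms of $\mu$ that are not $R$-large have total size at most $n(\zeta_k)R^{\zeta_k}$. Apply Lemma \ref{norms}, using its last assertion for test functions of radius larger than $r_k$, and Lemma \ref{small}(ii). By (c), as $k\to\infty$,
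\[
N_\tau(t,R)\le R^{-o(1)}\big(\|\mu\|_\tau+R^{\zeta_k}\big)\le R^{-o(1)}\big(r_k^{F_k(\tau)}+R^{\zeta_k}\big).
\]
If $F_k(\tau)\ge0$, this is at most $R^{F_k(\tau)-o(1)}$. If $F_k(\tau)<0$, the same bound holds because $X$ is bounded. For $\delta_{k+1}r_k<R<r_k$, we use $N_\tau(t,R)\le(r_k/R)^\tau N_\tau(t,r_k)$ and (c). All small scales are now covered, so $G_t\ge G$.

Since $I$ is undisturbed at scale $r_k$, a test function of radius at most $r_k$ which meets $I$ sees no $r_k$-large jump outside $I$. Along the indices $k$ with $\tau_k=\tau$, the same two lemmas with (c) and (d) give
\[
N_\tau(t,4r_k)\ge r_k^{v_k+o(1)}.
\]
So $G_t(\tau)\le G(\tau)$ for every rational $\tau$ with $G(\tau)<\gamma$. As $G_t$ is continuous and bounded by $\gamma$, we conclude that $G_t=G$.

\smallskip
\emph{Step 5: the dimension of $E$.} Assume $D>0$. Let $\nu$ be the probability measure on $E$ obtained by sharing the measure of each interval equally among its children. An interval of generation $k$ has measure at most $m_k$. Let $U$ be an interval with $r_k\le|U|<r_{k-1}$, where $k$ is large. By \eqref{count} and (a),
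\[
\nu(U)\lesssim m_k\Big(j_k^4+\frac{|U|q_k}{r_k}\Big)\lesssim r_k^{D-1/k}+r_{k-1}^{D-1/(k-1)}\frac{|U|}{r_{k-1}}\lesssim|U|^{D-1/(k-1)},
\]
with absolute constants. The mass distribution principle gives $\dim E\ge D$. \qed

\end{document}
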